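# Decidable Randomization on Infinite Strings Beyond ω-Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic Büchi automata (PBAs) define a Boolean algebra of languages that strictly extends the ω-regular ones, but its emptiness and containment problems are undecidable. We exhibit a decidable subalgebra that still contains non-regular languages. It is defined by monadic second-order logic with one new quantifier. The quantifier lets the positions of a word fail independently, and asserts that, almost surely, arbitrarily late intervals of a definable kind are free of failures. It may be negated and nested. We prove that satisfiability is decidable for every finite set of rational probabilities. When the probabilities are part of the input, the problem is Turing equivalent to finding the signs of homogeneous polynomials in logarithms of primes. As an application, almost-sure containment is decidable for PBAs that repeatedly restart a finitely ambiguous test. Finally, we show that decidability is lost as soon as an interval may have two phases with different failure rates.

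## 1. Introduction

A probabilistic Büchi automaton (PBA) is a finite-state machine that reads an infinite word and chooses its transitions at random [BG05, BGB12]. Such machines model randomized monitors and open systems that are subject to failures. A PBA $\mathcal B$ defines the language $\mathcal L_{>0}(\mathcal B)$ of words accepted with positive probability, and the language $\mathcal L_{=1}(\mathcal B)$ of words accepted almost surely. Languages of the first kind form a class $\mathbb L(\mathrm{PBA}^{>0})$ that is closed under Boolean operations and strictly contains the ω-regular languages.

Chadha, Sistla and Viswanathan [CSV11] determined what this extra power costs. Under almost-sure semantics, emptiness and universality are PSPACE-complete. However, the Boolean closure of the almost-sure languages is all of $\mathbb L(\mathrm{PBA}^{>0})$, and containment is $\Sigma^0_2$-complete under both semantics. Their hierarchical PBAs restore decidability, but define only ω-regular languages. This leaves a basic question. Can non-regular probabilistic specifications be combined freely and still be verified?

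We show that they can, for specifications of the following kind. Let every position of the input fail independently, with a probability that depends on definable properties of that position. The new quantifier $\mathsf A$ says that, almost surely, there are arbitrarily late intervals that satisfy a given formula and contain no failure. A typical use is the statement that infinitely many transactions complete without a fault. We add $\mathsf A$ to monadic second-order logic (MSO), with the restriction that its free variables range over positions or finite sets. Our results on this logic, MSO+$\mathsf A$, have three themes.

The first is expressiveness.

- **(A)** Every sentence translates effectively into a PBA under the probable semantics. The definable languages form a Boolean algebra that contains the ω-regular languages and the non-regular languages of Baier and Größer.

The second, and main, theme is decidability.

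- **(B)** For every finite set of rational probabilities, satisfiability of MSO+$\mathsf A$ is decidable. So are containment, equivalence, and model checking of finite-state systems.
- **(C)** When the probabilities are part of the input, satisfiability is decidable given an oracle for the signs of homogeneous integer polynomials in logarithms of primes.
- **(D)** The same holds for emptiness and containment of Boolean combinations of *sampling PBAs*, which repeatedly restart a finitely ambiguous test.

The oracle in (C) is computable if the logarithms of the primes are algebraically independent. This follows from Schanuel's conjecture, of which a proof was announced in December 2026 [Ope26]. That announcement is used only to remove the oracle. In particular, (B) does not depend on it.

The third theme is that these results are tight in two respects.

- **(E)** The sign problem in (C) reduces back to satisfiability.
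- **(F)** If an interval may consist of two phases with different failure rates, satisfiability is undecidable, even when all probabilities are powers of $1/2$.

By the Borel–Cantelli lemmas, a sentence asks that certain series converge and that others diverge. The difficulty is that each series cuts the word into blocks in its own way, so a block of one series can overlap unboundedly many blocks of another. We prove that, near a suitable block of a divergent series, all but boundedly many blocks of the convergent series can be made negligible at no cost. The remaining blocks give a linear program whose coefficients are logarithms.

Section 2 collects preliminaries. Section 3 introduces the logic and studies its expressiveness. Section 4 gives the decision procedure, Section 5 proves (E) and (F), and Section 6 concludes.

**Related Work.** Bounding the ambiguity of a whole PBA leads back to ω-regular languages [LP20]. Structurally simple automata [CT12] and leaktight automata [FGKO15] have decidable qualitative problems, but their algorithms look only at which transitions have non-zero probability. In our logic the answer depends on the numerical values, as it does for the automata of Gimbert and Oualhadj [GO10]. We know of no earlier class of PBA languages that is Boolean closed, decidable, and sensitive to these values.

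The closest work on finite words is [DJL+21] and [CKMP22]. Both compare finitely ambiguous automata through Parikh images and Schanuel's conjecture, and our last step (Lemma 4.7) uses that idea. The big-O problem of [CKMP22] corresponds to two series with identical blocks.

On the logical side, MSO with an unrestricted measure quantifier is undecidable [MSM18]. So is MSO with a predicate for any non-regular language that has a neutral letter [BKSZ20]. Restricting free variables to finite objects follows the weak logics of [Boj11, BT09]. We use a decidability theorem for counter automata from [BC17, Col09], and compute limit points by a search in the style of [VJ85]. The proof of (F) borrows from [ABK22, DJL+21] the idea of checking one chosen step of an encoded computation.

## 2. Preliminaries

**Logic and automata.** MSO over words $\alpha\in\Sigma^\omega$ has the order on positions, a predicate for each letter, and variables for positions, finite sets and arbitrary sets. We call variables of the first two kinds *weak*. Every MSO formula translates effectively into a Büchi automaton, and into a deterministic Rabin automaton, reading $\alpha$ with the values of the free variables marked [Tho90].

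**Probabilistic automata.** A probabilistic automaton has finitely many states, an initial state, and a distribution on successors for each state and letter. All probabilities in this paper are rational. On infinite words, a Büchi or Rabin condition specifies the accepting runs. A probabilistic Rabin automaton can be converted effectively into a PBA with the same language $\mathcal L_{>0}$ [BGB12].

On finite words we speak of a PFA $\mathcal T$, and write $\mathcal T(w)$ for the probability of ending in a final state. It is *$k$-ambiguous* if every word has at most $k$ accepting runs of positive probability. It is undecidable whether a given PFA has $\mathcal T(w)>1/2$ for some $w$ [Paz71, GO10].

**Borel–Cantelli.** Given independent events, infinitely many of them occur with probability $1$ if their probabilities have a divergent sum, and with probability $0$ otherwise.

**Counters and Parikh images.** We use two known results. The first is decidability of boundedness for S-automata.

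**Proposition 2.1** ([BC17, Col09]). *Consider a nondeterministic automaton on finite words with finitely many counters, initially zero. Transitions may increment counters, reset them, or check and then reset them. Counter values do not affect which transitions are enabled. It is decidable whether, for every $M$, some accepting run has all its checked values at least $M$.*

**Proposition 2.2** ([Par66]). *The set of letter-count vectors of a regular language is effectively a finite union of linear sets $\{b+\sum_s z_su_s : z_s\in\mathbb N\}$.*

**Logarithms of primes.** Let LogSign be the following problem: given distinct primes $\mathfrak p_1,\dots,\mathfrak p_m$ and a homogeneous $P\in\mathbb Z[X_1,\dots,X_m]$, find the sign of $P(\log\mathfrak p_1,\dots,\log\mathfrak p_m)$.

**Proposition 2.3.** *LogSign is decidable for every fixed finite set of primes. It is decidable in general if the logarithms of the primes are algebraically independent.*

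*Proof.* The sign of a non-zero value is found by numerical approximation, so only a zero test is needed. For fixed primes, the polynomials vanishing at the given point form an ideal of $\mathbb Q[X_1,\dots,X_m]$. This ideal is finitely generated, and membership in a fixed finitely generated ideal is decidable. Under algebraic independence, the value is zero only if $P=0$. ∎

The algorithm for fixed primes has generators of the ideal built in. For two primes, the Gelfond–Schneider theorem shows that no non-zero homogeneous polynomial vanishes.

## 3. The logic MSO+$\mathsf A$

In this section we define the logic and establish three facts.

- Every sentence is a Boolean combination of MSO sentences and statements that a series diverges (Theorem 3.4).
- Every definable language is in $\mathbb L(\mathrm{PBA}^{>0})$ (Theorem 3.5).
- The languages of sampling PBAs are definable (Proposition 3.7).

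### 3.1. Definition

A *reliability* is a finite list $\rho=(\psi_1:p_1,\dots,\psi_m:p_m)$. Each $\psi_r$ is a formula with a distinguished position variable $z$, and each $p_r\in(0,1)$ is rational. Fix a word and values for the other free variables. Let $\rho(z)$ be the product of those $p_r$ for which $\psi_r(z)$ holds. For a finite set $W$ of positions, put $\rho(W)=\prod_{z\in W}\rho(z)$. Empty products equal $1$.

**Definition 3.1.** Let $\varphi$ be a formula with distinguished position variables $x,y$. A *window* of $\varphi$ is an interval $[x,y]$, with $x\le y$, that satisfies $\varphi$. Let each position $z$ *survive* independently with probability $\rho(z)$. A window survives if all its positions do. The formula
$$\mathsf A[\varphi;\rho],$$
which binds $x,y,z$, holds if with probability $1$ there are surviving windows with arbitrarily large left endpoints.

The logic MSO+$\mathsf A$ is obtained by adding this rule to the formation rules of MSO. We require all free variables of $\mathsf A[\varphi;\rho]$ to be weak. The formulas $\varphi$ and $\psi_r$ may themselves contain $\mathsf A$ and quantifiers over arbitrary sets.

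**Example 3.2.** Let $\Sigma=\{a,b\}$, and let the windows of $\varphi$ be the maximal factors in $a^*b$. Write $D_p$ for $\mathsf A[\varphi;(a(z):p)]$. The word $a^{k_1}ba^{k_2}b\cdots$ satisfies $D_p$ iff $\sum_i p^{k_i}=\infty$.

Within $(a^+b)^\omega$, the sentence $\neg D_p$ therefore defines the language of Baier and Größer, given by $\prod_i(1-p^{k_i})>0$. It is non-empty and contains no ultimately periodic word, so it is not ω-regular.

The sentence $D_p\wedge\neg D_q$ is satisfiable iff $p>q$. For a model, repeat $a^kb$ exactly $\lceil p^{-k}\rceil$ times, for $k=1,2,\dots$.

### 3.2. Expressiveness

Call a sentence $\mathsf A[\varphi;\rho]$ *basic* if $\varphi$ and the $\psi_r$ are MSO formulas. Call it a *series sentence* if, in addition, its windows are pairwise disjoint on every word. By Borel–Cantelli, a series sentence holds iff $\sum_W\rho(W)=\infty$, where $W$ ranges over the windows. When it does not hold, the event it describes has probability $0$.

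**Lemma 3.3.** *Every basic sentence is effectively equivalent to a finite disjunction of series sentences.*

*Proof.* Call a window *minimal* if it contains no other window. Every window contains a minimal one, so the event in Definition 3.1 says that infinitely many minimal windows survive. List the minimal windows as $W_t=[x_t,y_t]$, $t=0,1,\dots$, by increasing left endpoint. Both $x_t$ and $y_t$ increase strictly.

Let $N$ be the number of states of a deterministic Rabin automaton for $\varphi(x,y)$. We claim that $W_t$ and $W_{t+N+1}$ are disjoint. Otherwise
$$x_t<\dots<x_{t+N}<y_t<\dots<y_{t+N}.$$
Consider the runs on these $N+1$ windows just after position $x_{t+N}$. Two of them, for indices $a<b$, are in the same state. Hence the automaton accepts the pair $(x_b,y_a)$. This is a window strictly inside $W_a$, a contradiction.

For $0\le c\le N$, let $\varphi_c$ be an MSO formula defining the windows $W_t$ with $t\equiv c\pmod{N+1}$. Each $\mathsf A[\varphi_c;\rho]$ is a series sentence, so its event has probability $0$ or $1$. The original event is the union of these events. Thus $\mathsf A[\varphi;\rho]$ is equivalent to $\bigvee_c\mathsf A[\varphi_c;\rho]$. ∎

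**Theorem 3.4.** *Every sentence of MSO+$\mathsf A$ is effectively equivalent to a Boolean combination of MSO sentences and series sentences. No new probabilities are introduced.*

*Proof.* By Lemma 3.3, basic sentences suffice. We show by induction that every formula is equivalent to one of the form $\bigvee_\tau(\tau\wedge\theta_\tau)$. Here $\tau$ ranges over the truth assignments to a finite set of basic sentences, and each $\theta_\tau$ is an MSO formula with no additional free variables.

The $\tau$ are closed, mutually exclusive and exhaustive. So Boolean connectives and MSO quantifiers can be applied to each $\theta_\tau$ separately. For the same reason, when treating $\mathsf A[\varphi;\rho]$ we may assume that $\varphi$ and the $\psi_r$ are MSO formulas. It remains to remove the tuple $\bar U$ of weak free variables.

Fix a word. For values $\bar u,\bar u'$ of $\bar U$, write $\bar u\sim\bar u'$ if there is an $n$ such that they give the same windows within $[n,\infty)$, and the same truth values $\psi_r(z)$ for all $r$ and all $z\ge n$. This equivalence is MSO-definable, and it preserves the truth of $\mathsf A[\varphi;\rho]$.

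Take deterministic Rabin automata for $\varphi$ and the $\psi_r$, and let $N$ be the product of their sizes. Given $N+1$ values of $\bar U$, choose $n$ beyond all positions occurring in them. Run the automata on the first $n$ letters, with $\bar U$ marked and $x,y,z$ unmarked. Two of the values lead to the same states, and so are equivalent. Hence $\sim$ has at most $N$ classes.

The values of $\bar U$ have an MSO-definable well-order: compare finite sets as binary numbers, and tuples lexicographically. Order the classes by their least elements. Let the MSO formula $\mu_l(\bar U)$ define the least element of the $l$-th class, if that class exists. Obtain $\varphi_l$ and $\rho_l$ by replacing each formula $\chi$ among $\varphi,\psi_1,\dots,\psi_m$ with $\exists\bar U(\mu_l\wedge\chi)$. Then $\mathsf A[\varphi;\rho]$ is equivalent to
$$\bigvee_{l=1}^{N}\Big(\exists\bar U'\big(\mu_l(\bar U')\wedge\bar U\sim\bar U'\big)\ \wedge\ \mathsf A[\varphi_l;\rho_l]\Big).$$
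Each $\mathsf A[\varphi_l;\rho_l]$ is basic, so this formula can be put in the required form. ∎

**Theorem 3.5.** *From a sentence $\Phi$ one can construct a PBA $\mathcal B$ such that $\mathcal L_{>0}(\mathcal B)$ is the set of models of $\Phi$.*

*Proof.* Apply Theorem 3.4. For each entry $\psi_r:p_r$ of each series sentence, introduce a stream of independent bits, each equal to $1$ with probability $p_r$. A position $z$ survives if its $r$-th bit is $1$ for every $r$ with $\psi_r(z)$. The event described by a series sentence is then an MSO property of the word and the streams. Its probability is $1$ if the sentence holds and $0$ otherwise.

The same is therefore true of the corresponding Boolean combination of events. Take a deterministic Rabin automaton for this combination, and let it draw the bits itself. The resulting probabilistic Rabin automaton accepts the models of $\Phi$ with probability $1$ and all other words with probability $0$. Convert it into a PBA. ∎

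We next describe a syntactic class of PBAs that the logic covers.

**Definition 3.6.** A *sampling PBA* is given by a deterministic finite automaton $\mathcal D$ with some marked states, a number $k$, and a $k$-ambiguous PFA $\mathcal T$. It runs $\mathcal D$ and $\mathcal T$ in parallel. Whenever $\mathcal D$ enters a marked state, the current *round* ends and $\mathcal T$ is returned to its initial state. The PBA is in a final state exactly when a round has just ended and $\mathcal T$ accepted that round.

Only the test $\mathcal T$ has bounded ambiguity. The PBA may have uncountably many accepting runs on a word.

**Proposition 3.7.** *For a sampling PBA $\mathcal B$, the languages $\mathcal L_{=1}(\mathcal B)$ and $\mathcal L_{>0}(\mathcal B)$ coincide and are effectively definable in MSO+$\mathsf A$.*

*Proof.* The outcomes of different rounds are independent. So a word whose completed rounds are $w_1,w_2,\dots$ is accepted with probability $1$ if $\sum_n\mathcal T(w_n)=\infty$, and with probability $0$ otherwise.

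For $l\le k$, let the windows of $\varphi_l$ be the rounds on which $\mathcal T$ has at least $l$ accepting runs. On such a round, let $\rho_l(z)$ be the probability of the transition taken at $z$ by the lexicographically $l$-th accepting run. These data are MSO-definable. The series $\sum_n\mathcal T(w_n)$ is the sum of the $k$ resulting series, so the language is defined by $\bigvee_l\mathsf A[\varphi_l;\rho_l]$. ∎

## 4. Decision problems

We reduce satisfiability to a problem about paths in graphs, which we solve in three steps.

- Infinite paths are replaced by families of cycles (Lemma 4.3).
- The limiting behaviour of finite paths is described by a computable finite set of summaries (Lemma 4.4).
- After summarizing, only boundedly many blocks matter, and they give a linear program (Lemmas 4.5–4.7).

### 4.1. Series along paths

**Definition 4.1.** A *tracked graph* is a finite directed graph, possibly with parallel edges, together with an initial vertex and a finite set of *tracks*. For each edge $e$ and track $i$, it specifies a rational *factor* $f_i(e)\in[0,1]$ and whether $e$ *cuts* $i$.

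The weight of a finite path on track $i$ is the product of its factors $f_i(e)$. Split a path after every edge that cuts $i$. The pieces that end with such an edge are its *$i$-blocks*, and they are always weighed on track $i$. For a set $I$ of tracks, the *$I$-blocks* are the $i$-blocks for $i\in I$, with different tracks counted separately. We write $\mathrm{sum}_i(\pi)$ for the total weight of the $i$-blocks of $\pi$.

**Theorem 4.2.** *Let $G$ be a tracked graph, and let $I$ and $J\neq\emptyset$ be disjoint sets of tracks. With an oracle for LogSign, one can decide whether some infinite path $\pi$ from the initial vertex satisfies*
$$\mathrm{sum}_i(\pi)<\infty\quad(i\in I),\qquad \mathrm{sum}_j(\pi)=\infty\quad(j\in J).\tag{1}$$
*The oracle is used only for primes occurring in the factors of $G$.*

The proof occupies the rest of this subsection and the next two.

**Notation.** Let $\gamma$ be a finite path. If $\gamma$ cuts $i$, its first $i$-block is its *head*, its other $i$-blocks are *inner*, and the piece after the last $i$-block is its *tail*. If $\gamma$ does not cut $i$, its head is all of $\gamma$ and its tail is empty. The weights of the head and tail are $\mathrm{hd}_i(\gamma)$ and $\mathrm{tl}_i(\gamma)$.

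Let $\mathrm{gain}_j(\gamma)$ be the total weight of the inner $j$-blocks. For $L\subseteq I$, put
$$\mathrm{load}_L(\gamma)=(\text{total weight of the inner $I$-blocks})+\sum_{\substack{i\in L\\ \gamma\text{ cuts }i}}\mathrm{tl}_i(\gamma)+\sum_{\substack{i\in I\setminus L\\ \gamma\text{ cuts }i}}\mathrm{hd}_i(\gamma).$$

For composable paths we have
$$\mathrm{load}_L(\gamma\gamma')\le\mathrm{load}_L(\gamma)+\mathrm{load}_L(\gamma'),\qquad \mathrm{gain}_j(\gamma\gamma')\ge\mathrm{gain}_j(\gamma)+\mathrm{gain}_j(\gamma').\tag{2}$$
Indeed, a new inner $i$-block appears only if both paths cut $i$, and its weight is $\mathrm{tl}_i(\gamma)\,\mathrm{hd}_i(\gamma')$. It replaces the term $\mathrm{tl}_i(\gamma)$ if $i\in L$, and the term $\mathrm{hd}_i(\gamma')$ otherwise. The remaining head and tail terms do not increase.

Call $(v,L,j)$ *good* if, for every $\varepsilon>0$, some cycle $\gamma$ at the vertex $v$ has $\mathrm{load}_L(\gamma)\le\varepsilon$ and $\mathrm{gain}_j(\gamma)\ge1$. Cycles need not be simple.

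**Lemma 4.3.** *A path satisfying (1) exists iff there are a reachable vertex $v$ and a set $L\subseteq I$ such that $(v,L,j)$ is good for every $j\in J$.*

*Proof.* ($\Leftarrow$) Go to $v$, and then follow cycles $\gamma_1,\gamma_2,\dots$ with $\mathrm{load}_L(\gamma_n)\le2^{-n}$. Choose them so that every $j\in J$ has gain at least $1$ infinitely often. By (2), this path satisfies (1).

($\Rightarrow$) Let $\pi$ satisfy (1), and let $v$ be visited infinitely often. Suppose that $i\in I$ is cut infinitely often. Split the $i$-block containing the $t$-th edge of $\pi$ just before that edge, and let $a_i(t)$ and $b_i(t)$ be the weights of the earlier and later parts. Since $\mathrm{sum}_i(\pi)$ is finite, $a_i(t)b_i(t)\to0$. Hence $\min(a_i(t),b_i(t))\to0$.

Choose an infinite set of times at which $\pi$ is at $v$ and the set $L=\{i:a_i(t)\le b_i(t)\}$ is the same. For such times $s<t$, let $\gamma$ be the cycle between them. If $s$ is large, $\gamma$ cuts only tracks that are cut infinitely often. For each such track $i\in I$ that it cuts, $\mathrm{tl}_i(\gamma)=a_i(t)$ and $\mathrm{hd}_i(\gamma)=b_i(s)$. Its inner blocks are blocks of $\pi$ that begin after time $s$.

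Thus $\mathrm{load}_L(\gamma)\to0$ as $s\to\infty$, uniformly in $t$. For fixed $s$ and $j\in J$, we have $\mathrm{gain}_j(\gamma)\to\infty$ as $t\to\infty$. ∎

### 4.2. Summaries

A *summary* is a tuple $(u,u',C,h,t)$, where $u,u'$ are vertices, $C\subseteq I$, and $h,t\in[0,1]^I$. A finite path *matches* it if the path leads from $u$ to $u'$ and the tracks of $I$ that it cuts are exactly those in $C$. The numbers $h_i,t_i$ are the *entries* of the summary.

**Lemma 4.4.** *For a tracked graph and a set $I$ of tracks, one can compute a finite set $\mathcal M$ of summaries and a rational $\delta>0$ with the following properties. Every entry is $0$ or a product of factors of the graph, and:*

1. *Every finite path $\gamma$ whose inner $I$-blocks all weigh at most $\delta$ matches a summary in $\mathcal M$ with $h_i\le\mathrm{hd}_i(\gamma)$ and $t_i\le\mathrm{tl}_i(\gamma)$ for all $i\in I$.*
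2. *For every summary in $\mathcal M$ and every $\eta>0$, some matching path $\gamma$ has $\mathrm{hd}_i(\gamma)\le\max(h_i,\eta)$ and $\mathrm{tl}_i(\gamma)\le\max(t_i,\eta)$ for all $i\in I$, and has inner $I$-blocks of total weight at most $\eta$.*

*Proof.* Let $\Gamma$ consist of $0$ and all products of factors. The number of elements of $\Gamma$ exceeding $\eta$ is bounded by a polynomial in $\log(1/\eta)$. In particular, $\Gamma$ is compact, its non-zero points are isolated, and it is well-ordered by $\ge$.

Let (2′) be property 2 with the weaker requirement that *each* inner block weigh at most $\eta$.

**Claim:** (2′) implies property 2.

For fixed $\eta$, the paths described in (2′) are accepted by a finite automaton. It stores the current vertex and, for each track, whether it has been cut and the weight since the last cut. Weights at most $\eta$ are stored as $0$. The number of states is polynomial in $\log(1/\eta)$, and so is the length of a shortest accepted path. The inner blocks of that path have total weight at most $\eta$ times such a polynomial. This tends to $0$ with $\eta$, which proves the claim.

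*Existence.* Fix $u,u',C$. To each matching path, assign the vector of its head weights, its tail weights, and the largest weight of an inner $I$-block (or $0$ if there is none). Let $X\subseteq\Gamma^{2|I|+1}$ be the closure of the set of these vectors.

Order $X$ coordinatewise. Every $x\in X$ lies above a minimal element, found by minimizing the sum of coordinates on the compact set $\{x'\in X:x'\le x\}$. The minimal elements form an antichain in a finite product of well-orders, so by Dickson's lemma there are finitely many.

Let $\mathcal M$ consist of the summaries given by the minimal elements with last coordinate $0$, over all $u,u',C$. Choose $\delta>0$ below every non-zero last coordinate of a minimal element. Then property 1 holds. Each minimal element is a limit of vectors of paths, and its non-zero coordinates are isolated in $\Gamma$. Hence (2′) holds.

*Computability.* We enumerate candidates $(\mathcal M,\delta)$ until one satisfies both property 1 and (2′). It suffices to show that both can be tested.

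Comparing the weight of a piece of a path with a fixed rational is a regular condition. So property 1 is an inclusion between regular sets of paths.

For (2′), the requirements involving non-zero entries are regular conditions, independent of $\eta$ once it is small. The others ask that certain heads, certain tails, and all inner blocks have arbitrarily small weight. Give each track a counter for the edges with factor less than $1$, reset at every cut. Check the counter at the end of each of these pieces, unless the piece contains a factor $0$. A piece without a factor $0$ has small weight exactly when its count is large. Hence (2′) is an instance of Proposition 2.1. ∎

### 4.3. Skeletons

Fix $(v,L,j)$. We show how to decide whether it is good.

Extend $G$ to a graph $G^+$ with two new vertices and two new edges, $e_{\rm in}:v_{\rm in}\to v$ and $e_{\rm out}:v\to v_{\rm out}$.

- The edge $e_{\rm in}$ cuts no track. Its factor is $0$ on $L$ and $1$ elsewhere.
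- The edge $e_{\rm out}$ cuts every track in $I$. Its factor is $1$ on $L$ and $0$ elsewhere.

For every cycle $\gamma$ at $v$,
$$\sum_{i\in I}\mathrm{sum}_i(e_{\rm in}\,\gamma\, e_{\rm out})=\mathrm{load}_L(\gamma).\tag{3}$$

Call an edge of $G$ *neutral* if it does not cut $j$ and has $f_j=1$. Let $G^0$ be the subgraph with all vertices of $G$ and only the neutral edges. Apply Lemma 4.4 to $G^+$ and $G^0$, obtaining $\mathcal M^+$ and $\mathcal M^0$. Choose a rational $\delta\in(0,1)$ that works for both, and is at most every non-zero entry and every non-zero factor.

A *skeleton* is a sequence
$$\sigma=m_{\rm in}\;e_0\;m_1\;e_1\cdots m_n\;e_n\;m_{\rm out}\qquad(n\ge1)$$
leading from $v_{\rm in}$ to $v_{\rm out}$, in which consecutive endpoints agree and:

- $m_{\rm in},m_{\rm out}\in\mathcal M^+$ and $m_1,\dots,m_n\in\mathcal M^0$;
- $e_0,\dots,e_n$ are edges of $G$, both $e_0$ and $e_n$ cut $j$, and $f_j(e_n)>0$;
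- for $0<l<n$, the edge $e_l$ does not cut $j$, and $0<f_j(e_l)<1$.

Thus a skeleton describes one $j$-block together with its context. The weight of that block is
$$g(\sigma)=f_j(e_1)\cdots f_j(e_n)>0.$$

On the tracks in $I$, read a summary $(u,u',C,h,t)$ as two consecutive edges. The first has factors $h$ and cuts $C$. The second has factors $t$ and cuts nothing. (By property 2, $t_i=1$ for $i\notin C$.) A skeleton is then a path with $3n+5$ edges, and has $I$-blocks. Put
$$r(\sigma)=\frac{\text{largest weight of an $I$-block of }\sigma}{g(\sigma)},$$
where the largest element of an empty set of weights is $0$.

Suppose each summary in $\sigma$ is replaced by a matching path, which we call a *piece*. The $I$-blocks of the resulting path are of two kinds: the inner blocks of the pieces, and one block for each $I$-block of $\sigma$. In a block of the second kind, the two edges of a summary stand for the head and the tail of its piece.

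**Lemma 4.5.** *One can compute $N$ such that every skeleton with $r(\sigma)\le1$ has at most $N$ $I$-blocks of non-zero weight.*

*Proof.* Choose a rational $q\in(0,1)$ that is at least every factor $f_j(e)<1$, and an integer $a\ge1$ with $q^a\le\delta$. If a block of non-zero weight has $k$ edges, then
$$q^{ak}\le\delta^k\le(\text{its weight})\le g(\sigma)\le q^{n-1}.$$
So $ak\ge n-1$, and hence $(a+1)k\ge n$. The blocks of one track are disjoint, and $\sigma$ has at most $8n$ edges. We can take $N=8(a+1)|I|$. ∎

The next lemma is the central step.

**Lemma 4.6.** *The triple $(v,L,j)$ is good iff there are skeletons with $r(\sigma)$ arbitrarily small.*

*Proof.* ($\Leftarrow$) Let $r(\sigma)\le\theta$, where $0<\theta\le1$, and write $g=g(\sigma)$. Replace each summary by a path from Lemma 4.4(2), using some $\eta\le\delta$. The result has the form $e_{\rm in}\gamma e_{\rm out}$. The pieces replacing $m_1,\dots,m_n$ are neutral, so $\gamma$ has an inner $j$-block of weight $g$.

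We estimate the load using (3).

- There are at most $N$ non-zero blocks of $\sigma$, and each gives a block of weight at most $\theta g$.
- Each zero block of $\sigma$ gives a block of weight at most $\eta$.
- The inner blocks of each piece have total weight at most $\eta$.

Since $\sigma$ is fixed, we can choose $\eta$ so that $\mathrm{load}_L(\gamma)\le(N+1)\theta g$. Repeat $\gamma$ exactly $\lceil1/g\rceil$ times. By (2), this cycle has gain at least $1$ and load at most $2(N+1)\theta$. As $\theta$ is arbitrary, the triple is good.

($\Rightarrow$) Suppose the triple is good, but every skeleton has $r(\sigma)\ge\theta$ for some $\theta>0$. Choose $0<\varepsilon<\min(\theta,\delta^6)$ and a cycle $\gamma$ with load at most $\varepsilon$ and gain at least $1$. Put $\pi=e_{\rm in}\gamma e_{\rm out}$. By (3), the $I$-blocks of $\pi$ have total weight at most $\varepsilon$.

Let $\beta$ be an inner $j$-block of $\gamma$, of weight $g_\beta>0$. Write
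$$\pi=\lambda\;e_0\;\underbrace{\nu_1e_1\cdots\nu_ne_n}_{\beta}\;\lambda',$$
where $e_1,\dots,e_n$ are the non-neutral edges of $\beta$. Each inner $I$-block of a piece $\lambda,\nu_1,\dots,\nu_n,\lambda'$ is a block of $\pi$, and so weighs at most $\delta$. Lemma 4.4(1) therefore replaces the pieces by summaries. This gives a skeleton $\sigma_\beta$ with $g(\sigma_\beta)=g_\beta$.

By assumption, $\sigma_\beta$ has an $I$-block of weight at least $\theta g_\beta>0$. Let $b(\beta)$ be the corresponding $I$-block of $\pi$. Summary entries are at most the weights they stand for, so $b(\beta)$ also weighs at least $\theta g_\beta$.

**Claim:** The map $\beta\mapsto b(\beta)$ is injective.

The chosen block of $\sigma_\beta$ has non-zero weight, so all its factors are at least $\delta$. The part of $b(\beta)$ outside $\beta$ consists of at most a head or tail of $\lambda$, the edge $e_0$, and a head or tail of $\lambda'$. Each of these weighs at least $\delta$. So the part of $b(\beta)$ outside $\beta$ weighs at least $\delta^3$.

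Now suppose $b=b(\beta)=b(\beta')$ with $\beta\neq\beta'$. These two $j$-blocks are disjoint, so every edge of $b$ lies outside at least one of them. All factors are at most $1$, so $b$ weighs at least $\delta^3\cdot\delta^3>\varepsilon$. This is impossible, and the claim follows.

Summing over $\beta$, we obtain
$$\varepsilon\ \ge\ \sum_\beta(\text{weight of }b(\beta))\ \ge\ \theta\sum_\beta g_\beta\ =\ \theta\cdot\mathrm{gain}_j(\gamma)\ \ge\ \theta,$$
a contradiction. ∎

**Lemma 4.7.** *With an oracle for LogSign, one can decide whether there are skeletons with $r(\sigma)$ arbitrarily small.*

*Proof.* By Lemma 4.5, we need only consider skeletons with at most $N$ non-zero $I$-blocks. Number the non-zero blocks of each track from left to right. Label each edge with the numbers of the non-zero blocks containing it, and tag the edges $e_1,\dots,e_n$. A block is non-zero iff it contains no factor $0$, so the labelled skeletons form a regular language.

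Split this language according to the number of non-zero blocks on each track, and apply Proposition 2.2 to each part. We obtain finitely many linear sets, and it suffices to treat each separately.

On one linear set, with parameter vector $z$ over $\mathbb N$, the $l$-th non-zero block satisfies
$$\log\frac{g(\sigma)}{\text{weight of block }l}=a_l+(Az)_l.$$
The $a_l$ and the entries of the matrix $A$ are computable integer combinations of logarithms of the primes occurring in the factors. If there are no non-zero blocks, then $r(\sigma)=0$. Otherwise, we claim that $r(\sigma)$ is arbitrarily small on this linear set iff
$$\text{some real vector }z\ge0\text{ has }(Az)_l>0\text{ for all }l.\tag{4}$$

If $r(\sigma)$ is small enough, its parameter vector satisfies (4). Conversely, a solution of (4) can be perturbed to a rational one and scaled to an integer one. Its multiples make every $a_l+(Az)_l$ tend to infinity.

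Finally, divide $A$ by the logarithm of one of the primes. Fourier–Motzkin elimination decides (4) using arithmetic and sign tests in the field generated by ratios of these logarithms. Each sign test reduces to LogSign. ∎

Lemmas 4.3, 4.6 and 4.7 together prove Theorem 4.2.

### 4.4. Satisfiability and containment

**Theorem 4.8.** *Satisfiability of MSO+$\mathsf A$ is decidable with an oracle for LogSign. In particular:*

1. *it is decidable for every fixed finite set of rational probabilities;*
2. *it is decidable with the probabilities as part of the input, provided that the logarithms of the primes are algebraically independent.*

*Proof.* By Theorem 3.4, it suffices to treat a conjunction of an MSO sentence $\theta$, some series sentences, and some negated series sentences. Give each of these series a track. Put the track in $I$ if its sentence is negated, and in $J$ otherwise.

Annotate each position $z$, on each track, as follows. If $z$ lies in a window, its factor is $\rho(z)$, and it cuts the track iff it is the last position of that window. If $z$ lies in no window, its factor is $0$ and it cuts the track. The blocks are then the windows and some singletons of weight $0$. So their total weight is the series in question.

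The correctly annotated models of $\theta$ form an ω-regular language. The transition graph of a Büchi automaton for it is a tracked graph. Add one more track to $J$, with all factors $1$, that is cut whenever an accepting state is entered. The paths satisfying (1) are exactly the accepting runs on annotated models of the conjunction. Apply Theorem 4.2. Statements 1 and 2 follow from Proposition 2.3. ∎

The hypothesis of statement 2 is among the results announced, with a Lean formalization, in [Ope26]. According to [Law26], that work has not yet been peer reviewed.

**Corollary 4.9.** *The conclusions of Theorem 4.8 also hold for the following problems.*

1. *Containment and equivalence of languages defined in MSO+$\mathsf A$.*
2. *Whether all traces of a finite-state system with Büchi fairness constraints satisfy a given sentence.*
3. *Emptiness of any Boolean combination of ω-regular languages and languages of sampling PBAs. This includes the problem $\mathcal L_{=1}(\mathcal B_1)\subseteq\mathcal L_{=1}(\mathcal B_2)$ for sampling PBAs.*

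*Proof.* The logic is closed under Boolean operations and defines all ω-regular languages. For item 3, use Proposition 3.7. ∎

In item 3, the automata may have different rounds and different probabilities. For unrestricted PBAs, the same containment problem is $\Sigma^0_2$-complete [CSV11].

## 5. Lower bounds

We now show that the oracle cannot be avoided, and that a small extension of the quantifier is undecidable. Both proofs use the following observation.

**Lemma 5.1.** *Let $R$ be a non-empty set, $g:R\to(0,1]$ and $h:R\to[0,\infty)$. There is a sequence $w_1,w_2,\dots$ in $R$ with $\sum_n g(w_n)=\infty$ and $\sum_n h(w_n)<\infty$ iff $\inf_R h/g=0$.*

*Proof.* If $h\ge cg$ for some $c>0$, there is no such sequence. Otherwise, for each $k$ choose $w$ with $h(w)\le2^{-k}g(w)$, and list it $\lceil1/g(w)\rceil$ times. These copies contribute at least $1$ to the first sum and at most $2^{1-k}$ to the second. ∎

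### 5.1. Signs of polynomials in logarithms

**Theorem 5.2.** *Satisfiability of MSO+$\mathsf A$ is Turing equivalent to LogSign.*

*Proof.* One direction is Theorem 4.8. For the other, let $c_r=\log\mathfrak p_r$, and let $P$ be homogeneous of degree $d\ge1$. We construct a sentence that is satisfiable iff $P(c)>0$. Doing this for $P$ and $-P$ determines the sign.

Write $P=\sum_\mu(P^+_\mu-P^-_\mu)X_{\mu_1}\cdots X_{\mu_d}$, where $\mu$ ranges over $\{1,\dots,m\}^d$ and $P^\pm_\mu\in\mathbb N$. Introduce unknowns $x_\mu,y_\mu$ for all strings $\mu$ of length at most $d$. For the empty string $\epsilon$, take $x_\epsilon$ and $y_\epsilon$ to be the same unknown. Consider the system
$$c_rx_\mu>c_1x_{\mu r},\qquad c_1y_{\mu r}>c_ry_\mu\qquad(|\mu|<d,\ 1\le r\le m),$$
$$c_1\sum_{|\mu|=d}P^+_\mu x_\mu>c_1\sum_{|\mu|=d}P^-_\mu y_\mu .$$

Put $\xi_\mu=\prod_k(c_{\mu_k}/c_1)$. A solution in natural numbers has $x_\epsilon>0$ and $x_\mu\le\xi_\mu x_\epsilon\le y_\mu$, so $P(c)>0$. Conversely, if $P(c)>0$, then $x_\mu=(1-\eta)^{|\mu|}\xi_\mu$ and $y_\mu=(1+\eta)^{|\mu|}\xi_\mu$ form a positive solution for small $\eta>0$. Perturbing and scaling it gives a solution in natural numbers.

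Write the inequalities as $a_l>b_l$. All coefficients of the linear forms $a_l,b_l$ are logarithms of positive integers. Use one letter for each unknown, and evaluate the forms at the letter counts of a finite word $w$. Put
$$g(w)=\exp\Big(-\sum_l b_l\Big),\qquad h_l(w)=g(w)\exp(b_l-a_l).$$
Each of these is a product, over the letters of $w$, of reciprocals of positive integers. So they are given by reliabilities $\rho$ and $\rho_l$.

Add a separator $\#$ that always survives, and let the windows of $\varphi$ be the successive factors $w\#$. By Lemma 5.1, the sentence
$$\mathsf A[\varphi;\rho]\wedge\bigwedge_l\neg\mathsf A[\varphi;\rho_l]$$
is satisfiable iff $\inf_w\sum_l\exp(b_l-a_l)=0$. Since solutions can be scaled, this holds iff the system has a solution in natural numbers. ∎

### 5.2. Windows with two phases

Define $\mathsf A^2[\varphi;\rho,\rho']$ like $\mathsf A$, except that a window is a triple $x\le u\le y$ satisfying $\varphi(x,u,y)$. There are two independent families of survival events, with reliabilities $\rho$ and $\rho'$. The window survives if $[x,u]$ survives in the first family and $(u,y]$ survives in the second.

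**Theorem 5.3.** *Satisfiability is undecidable for MSO with $\mathsf A$ and $\mathsf A^2$. This holds without nesting of these quantifiers, and with all probabilities powers of $1/2$.*

*Proof.* By the undecidability of PFA emptiness, it is undecidable whether given integer matrices $A_a$ and integer vectors $\iota,\kappa$ satisfy $\iota A_{a_1}\cdots A_{a_n}\kappa>0$ for some $n\ge1$ and some $a_1,\dots,a_n$.

Write each of these objects as a difference of two with strictly positive entries. Replace $A=A^+-A^-$ by $\left(\begin{smallmatrix}A^+&A^-\\A^-&A^+\end{smallmatrix}\right)$, and $\iota$ by $(\iota^+,\iota^-)$. Use the two columns $(\kappa^+;\kappa^-)$ and $(\kappa^-;\kappa^+)$ in place of $\kappa$. After renaming, the question is whether
$$\iota A_{a_1}\cdots A_{a_n}\kappa>\iota A_{a_1}\cdots A_{a_n}\kappa'\tag{5}$$
for some non-empty word, where all entries are positive integers. Let $d$ be the dimension.

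*Encoding.* Let $R$ be the regular set of words $w=B_0B_1\cdots B_n$, $n\ge1$, of the following form.

- The stage $B_0$ consists of $s\ge1$ copies of a special letter. It represents $X_0=Y_0=s\iota$ and $Z_0=0$.
- For $t\ge1$, the stage $B_t$ is a letter $a_t$ followed by a word over $2d+1$ further letters. Their counts are $X_t,Y_t\in\mathbb N^d$ and $Z_t\in\mathbb N$.

The *main forms at $t$*, for $1\le t\le n$, are the coordinates of $X_{t-1}A_{a_t}-X_t$ and of $Y_t-Y_{t-1}A_{a_t}$. At $t=n$ we also include $X_n\kappa-Y_n\kappa'$. All are linear in the letter counts of $B_{t-1}$ and $B_t$.

If all main forms are positive, then $X_n\le s\iota A_{a_1}\cdots A_{a_n}\le Y_n$, and (5) follows. Conversely, suppose (5) holds. Take $s=1$, and let $X_t,Y_t$ be $(1-\eta)^t$ and $(1+\eta)^t$ times $\iota A_{a_1}\cdots A_{a_t}$. For small $\eta>0$ all main forms are positive. By perturbing and scaling, for every $M$ we get integer counts for which $s$ and all main forms are at least $M$.

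Let the integer $C\ge1$ bound the absolute values of all coefficients of main forms. At each $t$, add the *auxiliary form*
$$C\,(Z_{t-1}+|B_{t-1}|-Z_t).$$
Every coefficient of every form is at least $-C$.

*Windows.* To each form $F$ at $t$ we associate a window. Its first phase is $B_{t-1}B_t$, and its second phase is the rest of $w$. In the second phase, each position survives with probability $2^{-C}$. We choose the probabilities in the first phase so that it survives with probability
$$2^{-(C|B_{t-1}B_t|+F+CZ_{t-1})}.$$
This is possible because each position receives a non-negative integer exponent.

Put $g(w)=2^{-C|w|}$ and $E_t=|B_0\cdots B_{t-1}|-Z_t$, so that $E_0=0$. The window survives with probability
$$g(w)\cdot2^{-(F-CE_{t-1})}.$$
Call $F-CE_{t-1}$ its *margin*. The margin of the auxiliary form is $C(E_t-2E_{t-1})$.

If all margins are positive, then all $E_t\ge0$ by induction. All main forms are then positive, and (5) holds. So on a negative instance, every $w\in R$ has a window that survives with probability at least $g(w)$.

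On a positive instance, fix $a_1,\dots,a_n$ satisfying (5), and let $K\ge1$. Choose counts as above with $M=(C+1)3^nK$. Then choose $Z_1,\dots,Z_n$ in turn so that $E_t=3^tK$. These $Z_t$ are non-negative because $s\ge M$, and they do not affect the main forms. Now every margin is at least $K$, while the number of windows does not depend on $K$.

*The sentence.* Group the windows by the kind of form, of which there are $2d+2$, and by the parity of $t$. Within a group the first phases are disjoint, so their probabilities are given by one reliability. The windows and reliabilities are MSO-definable.

Let $\Phi$ assert that:

- the input is $w_1\#w_2\#\cdots$ with all $w_k\in R$;
- $\mathsf A$ holds for the windows $w_k$, each position surviving with probability $2^{-C}$;
- $\mathsf A^2$ fails for every group.

Let $h(w)$ be the sum, over the groups, of the probability that some window of that group in $w$ survives. Events in different $w_k$ are independent. By Borel–Cantelli and Lemma 5.1, $\Phi$ is satisfiable iff $\inf_R h/g=0$.

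The value $h(w)$ lies between the largest survival probability of a window in $w$ and the sum of all these probabilities. So $h\ge g$ on a negative instance. On a positive instance, $h/g\to0$ as $K\to\infty$. Hence $\Phi$ is satisfiable exactly on the positive instances. ∎

## 6. Conclusions

We have shown that a non-regular part of $\mathbb L(\mathrm{PBA}^{>0})$, sensitive to the values of the probabilities, has a logic closed under negation and a decision procedure. With the probabilities as input, the decision problem is exactly as hard as comparing polynomials in logarithms of primes. Allowing a second phase in a window makes it undecidable.

Several questions remain. We give no complexity bound. The logic inherits the non-elementary lower bound of MSO, but containment of sampling PBAs with fixed probabilities may be much easier. We have not treated synthesis, or the combination of $\mathsf A$ with the unbounding quantifier. Finally, our method needs only the asymptotic size of ratios of probabilities, and it does not settle exact containment of finitely ambiguous PFAs on finite words [DJL+21].

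## References

[ABK22] S. Almagor, U. Boker, O. Kupferman. What's decidable about weighted automata? *Information and Computation* 282, 2022.

[BC17] M. Bojańczyk, T. Colcombet. Boundedness in languages of infinite words. *LMCS* 13(4), 2017.

[BG05] C. Baier, M. Größer. Recognizing ω-regular languages with probabilistic automata. *LICS*, 2005.

[BGB12] C. Baier, M. Größer, N. Bertrand. Probabilistic ω-automata. *Journal of the ACM* 59(1), 2012.

[BKSZ20] M. Bojańczyk, E. Kelmendi, R. Stefański, G. Zetzsche. Extensions of ω-regular languages. *LICS*, 2020.

[Boj11] M. Bojańczyk. Weak MSO with the unbounding quantifier. *Theory of Computing Systems* 48(3), 2011.

[BT09] M. Bojańczyk, S. Toruńczyk. Deterministic automata and extensions of weak MSO. *FSTTCS*, 2009.

[CKMP22] D. Chistikov, S. Kiefer, A. Murawski, D. Purser. The big-O problem. *LMCS* 18(1), 2022.

[Col09] T. Colcombet. The theory of stabilisation monoids and regular cost functions. *ICALP*, 2009.

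[CSV11] R. Chadha, A. P. Sistla, M. Viswanathan. Power of randomization in automata on infinite strings. *LMCS* 7(3:22), 2011.

[CT12] K. Chatterjee, M. Tracol. Decidable problems for probabilistic automata on infinite words. *LICS*, 2012.

[DJL+21] L. Daviaud, M. Jurdziński, R. Lazić, F. Mazowiecki, G. A. Pérez, J. Worrell. When are emptiness and containment decidable for probabilistic automata? *JCSS* 119, 2021.

[FGKO15] N. Fijalkow, H. Gimbert, E. Kelmendi, Y. Oualhadj. Deciding the value 1 problem for probabilistic leaktight automata. *LMCS* 11(2), 2015.

[GO10] H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. *ICALP*, 2010.

[Law26] W. M. Lawton. Joint distribution of leftmost digits in positional notation and Schanuel's conjecture. arXiv:2603.03110, Remark 1.

[LP20] C. Löding, A. Pirogov. Ambiguity, weakness, and regularity in probabilistic Büchi automata. *FoSSaCS*, 2020.

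[MSM18] M. Mio, M. Skrzypczak, H. Michalewski. Monadic second order logic with measure and category quantifiers. *LMCS* 14(2), 2018.

[Ope26] OpenAI. Proof of Schanuel's conjecture, with Lean formalization. Announced 12 December 2026, as reported in [Law26].

[Par66] R. Parikh. On context-free languages. *Journal of the ACM* 13(4), 1966.

[Paz71] A. Paz. *Introduction to Probabilistic Automata*. Academic Press, 1971.

[Tho90] W. Thomas. Automata on infinite objects. In *Handbook of Theoretical Computer Science*, volume B, 1990.

[VJ85] R. Valk, M. Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. *Acta Informatica* 21, 1985.
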